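\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\CQFD}{\hfill $\square$}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}

\begin{document}

\title{Heavy-tailed extremal shot noises:\\ the max-stable limit by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_\lambda(y)=\sup\{mh(y-x);\ (x,m)\in\Phi_\lambda\}$, where $\Phi_\lambda$ is a Poisson point process with intensity $\lambda\,dx\,G(dm)$ and $G$ has a regularly varying tail. Dombry proved that $M_\lambda$, suitably rescaled, converges weakly to a max-stable random field in the space of continuous functions as $\lambda\to+\infty$. We give a short proof under the same assumptions. All the fields are built from a single Poisson process. On a compact set and up to a prescribed error, they are then determined by one finite set of points, the same for every $\lambda$. This gives continuity of the paths and almost sure convergence together, with no finite-dimensional distributions and no tightness argument. The limit theorems for the associated point processes and order statistics follow in a few lines.
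\end{abstract}

\section{Introduction}
This note is about the behavior of extremal shot noises at high intensity. Given a shape function $h:\bbR^d\to[0,+\infty]$ and a Poisson point process $\Phi_\lambda$ on $\bbR^d\times(0,+\infty)$ with intensity $\lambda\,dx\,G(dm)$, the extremal shot noise is the random field
\[
M_\lambda(y)=\sup\{mh(y-x);\ (x,m)\in\Phi_\lambda\},\quad y\in\bbR^d .
\]
One may read $(x,m)$ as a storm with center $x$ and strength $m$, as in Smith's rainfall model \cite{Sm}, or as a radio transmitter with position $x$ and power $m$. Then $M_\lambda(y)$ is the heaviest rainfall or the strongest signal at $y$.

The main result of Dombry \cite[Theorem 3.1]{D} is a functional limit theorem for heavy-tailed $G$: after rescaling, $M_\lambda$ converges weakly to a max-stable moving maximum field. The proof in \cite{D} starts from a study of the regularity of the paths. It then computes the finite-dimensional distributions and passes to the limit in them, proves tightness of truncated fields through their modulus of continuity, and removes the truncation. A second convergence and tightness argument, for measures on a function space, gives the point process version \cite[Theorem 3.2]{D} and from it the order statistics \cite[Theorem 3.3]{D}. We know of no other proof of these results. Related limit theorems were obtained by Baccelli and Biswas \cite{BB} for singular shape functions and by Dirrler, Schlather and Strokorb \cite{DSS} for Cox processes.

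We deduce all three theorems from one observation. Write the rescaled weights as functions of the second coordinate of a fixed homogeneous Poisson process of points $(x,t)$. Each weight then converges as $\lambda\to+\infty$. Moreover, a point whose contribution exceeds $\varepsilon$ on a given ball, for even one value of $\lambda$, must lie under the graph of a fixed integrable function. There are only finitely many such points, so the problem reduces to the convergence of finitely many real numbers.

The tools are classical. Generating a Poisson process through the inverse of a tail function goes back to Ferguson and Klass \cite{FK}. LePage, Woodroofe and Zinn \cite{LWZ} used quantile representations of this kind to prove stable limit theorems, and our representation of the limit field is de Haan's \cite{dH}. Similar couplings were used by Samorodnitsky and Wang \cite{SW} for random sup-measures, by Bobbia, Dombry and Varron \cite{BDV} for exceedances, and by Gonz\'alez C\'azares, Kramer-Bang and Mijatovi\'c \cite{GKM} for L\'evy processes. Discarding the points that contribute less than $\varepsilon$, and using a Potter bound, are ideas already present in \cite[Lemmas 2.1 and A.1]{D}. Our contribution is to combine them with the coupling, so that the points retained do not depend on $\lambda$. This is what makes the weak convergence arguments unnecessary. No result of \cite{D} is used, and the only theorem on point processes that we need is the Poisson mapping theorem.

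Section \ref{sec:2} describes the representation. Section \ref{sec:3} proves the limit theorem for the fields, and then for the point processes and order statistics. An elementary tail bound is proved in the Appendix.

\section{A representation of the extremal shot noise}\label{sec:2}
Let $\nu$ be a measure on $(0,+\infty)$ whose tail $\bar\nu(u)=\nu((u,+\infty))$ is finite for all $u>0$. We write ${\rm PPP}(dx\,\nu(dm))$ for the law of the Poisson point process on $\bbR^d\times(0,+\infty)$ with intensity $dx\,\nu(dm)$, and ${\rm ESN}(h,\nu)$ for the law of the corresponding extremal shot noise. Set
\[
Q_\nu(t)=\inf\{u>0;\ \bar\nu(u)\leq t\}\in[0,+\infty),\quad t>0.
\]
Since $\bar\nu$ is nonincreasing and right-continuous,
\begin{equation}\label{eq:inv}
Q_\nu(t)>u\quad\Longleftrightarrow\quad t<\bar\nu(u),\qquad t,u>0.
\end{equation}
We fix once and for all a Poisson point process $\Pi=\{(x_i,t_i);\ i\geq1\}$ on $\bbR^d\times(0,+\infty)$ whose intensity is the Lebesgue measure.

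\begin{prop}\label{prop:rep}
The points $(x_i,Q_\nu(t_i))$ with $Q_\nu(t_i)>0$ form a point process with law ${\rm PPP}(dx\,\nu(dm))$.
\end{prop}
{\it Proof:} By \eqref{eq:inv}, the set $\{t>0;\ Q_\nu(t)>u\}$ has length $\bar\nu(u)$. So the image of the Lebesgue measure under $Q_\nu$ coincides with $\nu$ on $(0,+\infty)$. The mapping theorem \cite[Section 2.3]{King} says that the image of a Poisson process is Poisson with the image intensity, provided the latter has no atoms. It applies here because of the factor $dx$.\CQFD

\section{The heavy-tailed case and its asymptotics}\label{sec:3}
From now on, $G$ is a probability measure on $(0,+\infty)$ with $\bar G\in RV_{-\xi}$ for some $\xi>0$. This means that $\bar G>0$ and $\bar G(su)/\bar G(u)\to s^{-\xi}$ as $u\to+\infty$, for all $s>0$. Let $a_\lambda>0$ be any normalization such that
\begin{equation}\label{eq:norm}
\bar\nu_\lambda(u):=\lambda\bar G(a_\lambda u)\ \longrightarrow\ \bar\nu_\infty(u):=u^{-\xi}\quad\mbox{as }\lambda\to+\infty,\qquad u>0.
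\end{equation}
Taking logarithms shows that this is the usual requirement $G((0,a_\lambda u])^\lambda\to\exp(-u^{-\xi})$. The standard choice is $a_\lambda=Q_G(1/\lambda)$ for $\lambda>1$, see \cite{Res}. Since $\bar G(a_\lambda)\to0$, we have $a_\lambda\to+\infty$. Only large $\lambda$ matter for the limit, so we may assume that $a_\lambda\geq1$ for all $\lambda>0$.

Formula \eqref{eq:norm} defines measures $\nu_\lambda$, $0<\lambda\leq\infty$, through their tails. For finite $\lambda$, the points $(x,m/a_\lambda)$ with $(x,m)\in\Phi_\lambda$ have law ${\rm PPP}(dx\,\nu_\lambda(dm))$. The measure $\nu_\infty$ is called $G_\xi$ in \cite{D}, and ${\rm ESN}(h,\nu_\infty)$ is the max-stable limit.

The assumption on the shape function is that of \cite{D}. With $h^+(x)=\sup\{h(x+z);\ |z|\leq1\}$, it reads
\begin{enumerate}
\item[$({\bf C}_\xi)$\quad] $\int_{\bbR^d}h^+(x)^p\,dx<+\infty$ for some $p\in(0,\xi)$.
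\end{enumerate}
Since $h^+\geq h(y)$ on the unit ball centered at $y$, this condition forces $h$ to be bounded. We fix $b\in(0,+\infty)$ with $h\leq b$.

\subsection{Convergence at large intensity}
For $0<\lambda\leq\infty$, put $q_\lambda=Q_{\nu_\lambda}$ and
\[
f_{\lambda,i}(y)=q_\lambda(t_i)\,h(y-x_i),\qquad X_\lambda(y)=\sup_{i\geq1}f_{\lambda,i}(y),\qquad y\in\bbR^d.
\]
By Proposition \ref{prop:rep}, $X_\lambda$ has the law of $a_\lambda^{-1}M_\lambda$ for finite $\lambda$, and $X_\infty\sim{\rm ESN}(h,\nu_\infty)$. We write $\|f\|_K=\sup_{y\in K}|f(y)|$, and give $\bbC(\bbR^d,[0,+\infty))$ the topology of uniform convergence on compact sets.

\begin{theo}\label{theo:cv}
Let $\bar G\in RV_{-\xi}$ and let $h$ be a continuous function satisfying $({\bf C}_\xi)$. Almost surely, all the fields $X_\lambda$, $0<\lambda\leq\infty$, are finite and continuous, and $X_\lambda\to X_\infty$ uniformly on compact sets as $\lambda\to+\infty$. In particular,
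\[
a_\lambda^{-1}M_\lambda\Longrightarrow{\rm ESN}(h,\nu_\infty)\quad\mbox{in }\bbC(\bbR^d,[0,+\infty)).
\]
\end{theo}

The key step is the following lemma.

\begin{lemma}\label{lem:finite}
Under the same assumptions, the following holds almost surely. For every compact $K\subset\bbR^d$ and every $\varepsilon>0$, there is a finite set of indices $I$ such that
\[
\|f_{\lambda,i}\|_K\leq\varepsilon\quad\mbox{for all }i\notin I\mbox{ and all }\lambda\in(0,\infty].
\]
\end{lemma}
{\it Proof of Lemma \ref{lem:finite}:}
It suffices to treat the countably many cases where $\varepsilon$ is rational and $K$ is a closed unit ball with rational center $z$, because finitely many such balls cover any compact set. In that case $\|f_{\lambda,i}\|_K=q_\lambda(t_i)h^+(z-x_i)$. If this exceeds $\varepsilon$ for some $\lambda$, then \eqref{eq:inv} and Lemma \ref{lem:tail} with $\eta=\varepsilon/b$ give
\[
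t_i<\bar\nu_\lambda\Big(\frac{\varepsilon}{h^+(z-x_i)}\Big)\leq C\varepsilon^{-p}\,h^+(z-x_i)^p .
\]
The region $\{(x,t);\ 0<t<C\varepsilon^{-p}h^+(z-x)^p\}$ does not depend on $\lambda$, and it has finite Lebesgue measure by $({\bf C}_\xi)$. Hence it almost surely contains only finitely many points of $\Pi$. Let $I$ be the set of their indices.\CQFD

\medskip\noindent
{\it Proof of Theorem \ref{theo:cv}:}
First, $q_\lambda(t)\to q_\infty(t)=t^{-1/\xi}$ for every $t>0$. Indeed, if $0<u<t^{-1/\xi}<v$, then \eqref{eq:norm} gives $\bar\nu_\lambda(v)<t<\bar\nu_\lambda(u)$ for large $\lambda$, so that $u<q_\lambda(t)\leq v$ by \eqref{eq:inv}.

Now work on the event of Lemma \ref{lem:finite}, and take $K$, $\varepsilon$ and $I$ as there, with the convention $\max\emptyset=0$. On $K$, each $X_\lambda$ is within $\varepsilon$ of the continuous function $\max_{i\in I}f_{\lambda,i}$. As $K$ and $\varepsilon$ are arbitrary, $X_\lambda$ is finite and continuous. For $i\notin I$, both $f_{\lambda,i}$ and $f_{\infty,i}$ take their values in $[0,\varepsilon]$ on $K$. Therefore
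\begin{equation}\label{eq:main}
\|X_\lambda-X_\infty\|_K\leq\sup_{i\geq1}\|f_{\lambda,i}-f_{\infty,i}\|_K\leq\varepsilon+b\max_{i\in I}|q_\lambda(t_i)-q_\infty(t_i)|.
\end{equation}
The last maximum tends to $0$ as $\lambda\to+\infty$, because $I$ is finite. As $\varepsilon$ is arbitrary, $\|X_\lambda-X_\infty\|_K\to0$.

Finally, the Borel $\sigma$-field of $\bbC(\bbR^d,[0,+\infty))$ is generated by the evaluations. So the $X_\lambda$ are random elements of this space with the required laws, and almost sure convergence implies weak convergence.\CQFD

\subsection{Point processes and order statistics}
We use the state space of \cite{D}. Let $K$ be compact, let $\bbC^+(K)$ be the set of nonnegative continuous functions on $K$, and let $\bbC_1^+(K)$ be the subset of those with norm $1$. The map $f\mapsto(f/\|f\|_K,\|f\|_K)$ embeds $\bbC^+(K)\setminus\{0\}$ in $\bar\bbC^+(K)=\bbC_1^+(K)\times(0,+\infty]$, where the second factor carries the metric $|1/u-1/v|$. A subset is bounded exactly when the second coordinate stays away from $0$ on it. Convergence of boundedly finite measures on $\bar\bbC^+(K)$ means convergence of the integrals of all bounded continuous functions that vanish outside a bounded set, see \cite[Appendix A2.6]{DVJ}.

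Define
\[
N_\lambda=\sum_{i\geq1}\delta_{f_{\lambda,i}},\quad 0<\lambda\leq\infty,
\]
where the functions are restricted to $K$ and those vanishing on $K$ are left out. By Proposition \ref{prop:rep}, for finite $\lambda$ this has the law of the point process of the functions $a_\lambda^{-1}mh(\cdot-x)$, $(x,m)\in\Phi_\lambda$. For $\lambda=\infty$ it has the law of the point process of the functions $mh(\cdot-x)$, with $(x,m)$ running through a ${\rm PPP}(dx\,\nu_\infty(dm))$.

\begin{theo}\label{theo:pp}
With $G$ and $h$ as in Theorem \ref{theo:cv}, the $N_\lambda$ are boundedly finite and $N_\lambda\to N_\infty$ as $\lambda\to+\infty$, almost surely. Hence $N_\lambda\Longrightarrow N_\infty$.
\end{theo}

For $r\geq1$, the $r$-th largest of the values $f_{\lambda,i}(y)$, counted with multiplicity, is
\begin{equation}\label{eq:order}
X_\lambda^{(r)}(y)=\sup_{{\rm card}(J)=r}\ \min_{i\in J}f_{\lambda,i}(y).
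\end{equation}
Points with weight $0$ do not affect this quantity. So for finite $\lambda$, the fields $X_\lambda^{(r)}$ have the joint law of the rescaled order statistics $a_\lambda^{-1}M_\lambda^{(r)}$ of the values $mh(y-x)$, $(x,m)\in\Phi_\lambda$.

\begin{theo}\label{theo:order}
With $G$ and $h$ as in Theorem \ref{theo:cv}, almost surely all the $X_\lambda^{(r)}$ are finite and continuous, and $X_\lambda^{(r)}\to X_\infty^{(r)}$ uniformly on compact sets. Hence, for every $r\geq1$,
\[
(a_\lambda^{-1}M_\lambda^{(j)})_{1\leq j\leq r}\Longrightarrow(X_\infty^{(j)})_{1\leq j\leq r}\quad\mbox{in }\bbC(\bbR^d,[0,+\infty))^r.
\]
\end{theo}

Both proofs take place on the event of Lemma \ref{lem:finite}. On this event, \eqref{eq:main} shows that
\begin{equation}\label{eq:unif}
\sup_{i\geq1}\|f_{\lambda,i}-f_{\infty,i}\|_K\to0\quad\mbox{for every compact }K.
\end{equation}

\noindent
{\it Proof of Theorem \ref{theo:pp}:}
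Bounded finiteness is given by Lemma \ref{lem:finite}. Let $F$ be bounded and continuous, with $F(f)=0$ whenever $\|f\|_K\leq\varepsilon$. Setting $F(0)=0$ makes $F$ continuous on $\bbC^+(K)$. With $I$ as in Lemma \ref{lem:finite}, \eqref{eq:unif} yields
\[
\int F\,dN_\lambda=\sum_{i\in I}F(f_{\lambda,i})\ \longrightarrow\ \sum_{i\in I}F(f_{\infty,i})=\int F\,dN_\infty .
\]
The exceptional event does not depend on $F$, so the theorem follows.\CQFD

\medskip\noindent
{\it Proof of Theorem \ref{theo:order}:}
If every value $f_{\lambda,i}(y)$ is changed by at most $\varepsilon$, then so is \eqref{eq:order}. Replacing $f_{\lambda,i}$ by $0$ for $i\notin I$ shows that $X_\lambda^{(r)}$ is within $\varepsilon$, on $K$, of a finite maximum of finite minima of continuous functions. It is therefore finite and continuous. Replacing $f_{\lambda,i}$ by $f_{\infty,i}$ shows that $\|X_\lambda^{(r)}-X_\infty^{(r)}\|_K$ is at most the supremum in \eqref{eq:unif}, which tends to $0$.\CQFD

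\begin{remark}
The strict inequality $p<\xi$ is used only in Lemma \ref{lem:tail}. Suppose that $u^\xi\bar G(u)$ stays between two positive constants for $u\geq1$. Then $\lambda a_\lambda^{-\xi}$ is bounded and $\bar\nu_\lambda(u)\leq Cu^{-\xi}$ for all $u$ and $\lambda$, so that the lemma holds with $p=\xi$. For such $G$, the three theorems thus hold, with the same proofs, as soon as $h$ is continuous and $\int h^+(x)^\xi dx<+\infty$. A variant of this kind is indicated without proof in \cite[Section 3.1]{D}.
\end{remark}

\appendix
\section{A tail bound}
The next lemma is a one-sided form of Potter's bound. We prove it by the usual doubling argument.

\begin{lemma}\label{lem:tail}
Let $\bar G\in RV_{-\xi}$, and let $a_\lambda\geq1$ satisfy \eqref{eq:norm}. For all $p\in(0,\xi)$ and $\eta>0$, there is a finite constant $C$ such that
\[
\bar\nu_\lambda(u)\leq Cu^{-p}\quad\mbox{for all }u\geq\eta\mbox{ and all }\lambda\in(0,\infty].
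\]
\end{lemma}
{\it Proof:}
Let $T(u)=\sup_{0<\lambda<\infty}\bar\nu_\lambda(u)$. It is finite, because $\bar\nu_\lambda(u)\leq\lambda$ and $\bar\nu_\lambda(u)$ converges as $\lambda\to+\infty$. It is also nonincreasing and dominates $\bar\nu_\infty$. Since $2^{-\xi}<2^{-p}$, there is $v\geq\eta$ such that $\bar G(2u)\leq2^{-p}\bar G(u)$ for $u\geq v$. As $a_\lambda\geq1$, the same inequality holds for every $\bar\nu_\lambda$, hence for $T$. Thus $u^pT(u)$ does not increase when $u\geq v$ is doubled. Its supremum over $[\eta,+\infty)$ is then its supremum over $[\eta,2v]$, which is at most $C=(2v)^pT(\eta)$.\CQFD

\end{document}
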